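\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{Z}_{\geq 0}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\brkd}{\mathrm{Break}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Om}{\tilde{\Omega}}

\begin{document}

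\title[Deletion--contraction, break divisors, and quantum DT invariants]{Deletion--contraction, break divisors, and quantum Donaldson--Thomas invariants of symmetric quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reineke, Rhoades, and Tewari showed that the numerical Donaldson--Thomas invariants of a symmetric quiver with a loop at every vertex count orbits of break divisors on a covering graph. We define a statistic on these orbits whose generating function is the quantum Donaldson--Thomas invariant, and we do so for every symmetric quiver and every dimension vector. The statistic comes from a subtraction-free deletion--contraction recursion that respects the symmetry of the covering graph. Lifting the recursion to polynomials gives explicit free generators of the cohomological Hall algebra. We end with positive formulas for the monomial expansion of the graded characters of slim subgraph spaces, and for the Kac polynomials of quivers with enough loops.
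\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%

We start from a symmetric quiver $Q$, with $a_{ij}=a_{ji}$ arrows from $i$ to $j$, and a nonzero dimension vector $\gamma$. This pair determines two objects. One is the \emph{quantum Donaldson--Thomas \textup{(}DT\textup{)} invariant} $\Om_{Q,\gamma}(q)$ of Kontsevich--Soibelman \cite{KS11}. It is defined by factoring a $q$-hypergeometric series, and Efimov \cite{Efi} proved that it is a polynomial with nonnegative integer coefficients. The other is the \emph{covering graph} $G_{Q,\gamma}$ of Reineke--Rhoades--Tewari \cite{RRT}. It has $\gamma_i$ vertices of color $i$, and $a_{ij}-\delta_{ij}$ edges between any two distinct vertices of colors $i$ and $j$. The group $S_\gamma\coloneqq\prod_i S_{\gamma_i}$ acts on it.

Suppose that $Q$ has \emph{enough loops}, meaning $a_{ii}\geq 1$ for all $i$, and that $G=G_{Q,\gamma}$ is connected. Then \cite[Theorem 1.2]{RRT} says that
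\begin{equation}\label{eq:rrt}
\Om_{Q,\gamma}(q)=\mathrm{Hilb}\bigl(\mc{P}(G)^{S_\gamma}\bigr)
\qquad\text{and}\qquad
\Om_{Q,\gamma}(1)=|\brkd(G)/S_\gamma|,
\end{equation}
where $\mc{P}(G)$ is the slim subgraph space of Postnikov--Shapiro \cite{PS} and $\brkd(G)$ is the set of break divisors. So the sum of the coefficients is a count, while the individual coefficients are described as dimensions. The problem of finding objects that they count is raised in Reineke's survey \cite{Rei24}. This article gives a solution for all symmetric quivers.

\subsection{Discussion of main results}

If $a_{ii}=0$, then two vertices of color $i$ are joined by $-1$ edges. The inequalities defining break divisors still make sense in this case; see \eqref{eq:break}.

We define two \emph{moves} on orbits of break divisors. In each of them the divisor selects some edges to contract, a prescribed number of other edges are deleted, and the outcome is an orbit of break divisors for a new symmetric quiver. After finitely many moves a single vertex is left. Let $\del(D)$ be the total number of edges deleted when we start from $D$.

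\begin{theorem}[restatement of Theorem~\ref{thm:statistic}]\label{thm:main_1}
For every symmetric quiver $Q$ and every nonzero dimension vector $\gamma$,
\[
\Om_{Q,\gamma}(q)=\sum_{D\in\brkd(G_{Q,\gamma})/S_\gamma}q^{\del(D)}.
\]
\end{theorem}

The proof uses two classical $q$-series identities and two bijections. It uses neither \eqref{eq:rrt} nor Efimov's theorem, so the positivity of $\Om_{Q,\gamma}$ comes out as a consequence. Vertices without loops cannot be avoided: they appear after one move, even if $Q$ is the $2$-loop quiver.

The statistic also has an algebraic meaning. Efimov proved that the cohomological Hall algebra $\mc{H}=\bigoplus_\gamma\mc{H}_\gamma$ of $Q$ is free supercommutative, with generators taken from a complement to the decomposable elements. Reading the moves backwards produces such generators. Here $\mc{H}_\gamma$ is a ring of $S_\gamma$-invariant polynomials, and $\sigma_\gamma$ is the sum of the variables.

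\begin{theorem}[restatement of Theorem~\ref{thm:generators}]\label{thm:main_2}
Each orbit $D\in\brkd(G_{Q,\gamma})/S_\gamma$ determines an explicit homogeneous polynomial $f_D\in\mc{H}_\gamma$ of degree $\del(D)$. The elements $\sigma_\gamma^rf_D$, over all $\gamma$, $D$, and $r\geq0$, freely generate $\mc{H}$. In the setting of \eqref{eq:rrt}, the $f_D$ project to a basis of $\mc{P}(G)^{S_\gamma}$.
\end{theorem}

We now compare these results with earlier ones. For any symmetric quiver, P\u{a}durariu--Toda \cite{PT} identify the associated graded of the topological $K$-theory of a \v{S}penko--Van den Bergh category with the intersection cohomology of the quiver moduli space. The latter computes DT invariants \cite{MR}, and the category is generated by bundles indexed by dominant weights in a zonotope. Thus the case $q=1$ of Theorem~\ref{thm:main_1} is in substance known, even without the hypothesis on loops. What is new is the statistic. When some $\gamma_i$ equals $1$, the graph has a fixed root, and positive formulas come from $G$-parking functions \cite{PS} or from cells in framed moduli spaces \cite{ER}. For the $m$-loop quiver and $\gamma=(n)$, Reineke \cite[Theorem 6.8]{Rei12} has a formula in terms of cyclic classes of sequences. It involves a division by $1+q+\cdots+q^{n-1}$, and so it does not exhibit the coefficients as counts. Interpretations as dimensions are given in \cite{DFR,DM,HLRV}.

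On the level of generating series, our first move is the \emph{unlinking} of Ekholm--Kucharski--Longhi \cite{EKL}. Iterating it leads to quiver diagonalization \cite{JKLNS}, which ends at $m$-loop quivers; see \cite{DFKR,vG} for categorifications. Our second move removes loops, and this is what lets the recursion run to the end. The sources of the other ingredients are given where they are used.

Like external activity for spanning trees, $\del$ is computed by an algorithm and depends on the order in which edges are examined. We do not have a closed formula for it.

\smallskip
\noindent\textbf{Outline of the article.}
Section~\ref{sec:background} defines DT invariants and break divisors for all symmetric quivers. Section~\ref{sec:recursion} introduces the two moves and proves the recursion for DT invariants. In Section~\ref{sec:statistic} we realize both moves by bijections and prove Theorem~\ref{thm:main_1}. Section~\ref{sec:generators} proves Theorem~\ref{thm:main_2}, and Section~\ref{sec:applications} contains applications.

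%%%%%%%%%%%%%%%%%%%
\section{Symmetric quivers and their break divisors}\label{sec:background}
%%%%%%%%%%%%%%%%%%%

\subsection{Quantum DT invariants}

Let $Q$ have the finite vertex set $I$, whose elements we call \emph{colors}. Put $b_{ij}\coloneqq a_{ij}-\delta_{ij}$. A symmetric quiver is thus the same as a symmetric integer matrix with $b_{ij}\geq-\delta_{ij}$. We write $b(\gamma,\delta)\coloneqq\sum_{i,j}b_{ij}\gamma_i\delta_j$, so that the Euler form is $\chi_Q=-b$. Standard basis vectors are denoted by $\epsilon_i$. Set $(q)_k\coloneqq(1-q)\cdots(1-q^k)$ and $(q)_\gamma\coloneqq\prod_i(q)_{\gamma_i}$.

The plethystic exponential $\Exp$ turns sums into products and sends $q^{k/2}z^\gamma$ to $(1-q^{k/2}z^\gamma)^{-1}$. The series $\Om_{Q,\gamma}\in\bZ((q^{1/2}))$ are defined by
\begin{equation}\label{eq:def_dt}
A_Q(z)\coloneqq\sum_{\gamma\in\bN^I}\frac{(-q^{1/2})^{\chi_Q(\gamma,\gamma)}}{(q)_\gamma}z^\gamma
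=\Exp\Biggl(\sum_{\gamma\neq0}\frac{(-q^{1/2})^{\chi_Q(\gamma,\gamma)}\,\Om_{Q,\gamma}(q)}{1-q}z^\gamma\Biggr).
\end{equation}
By \cite[Section 4]{Efi}, these are the invariants denoted $\Om_\gamma(q)$ in \cite{RRT}.

\subsection{Break divisors}

Fix $\gamma\neq0$. Let $V=\bigsqcup_iV_i$ with $|V_i|=\gamma_i$ be the vertex set of $G_{Q,\gamma}$, and let $n\coloneqq|V|$. For distinct $u\in V_i$ and $v\in V_j$ we write $b_{uv}\coloneqq b_{ij}$, and likewise for other matrices indexed by colors. For nonempty $S\subseteq V$ put
\[
e(S)\coloneqq\sum_{\{u,v\}\subseteq S}b_{uv},\qquad g(S)\coloneqq e(S)-|S|+1,
\]
where the sum is over two-element subsets. We set $e(\emptyset)=g(\emptyset)=0$. For $x\in\bR^V$ let $x(S)\coloneqq\sum_{v\in S}x_v$. A \emph{break divisor} is a vector $D\in\bZ^V$ such that
\begin{equation}\label{eq:break}
D(S)\geq g(S)\text{ for all }S\subseteq V,\qquad D(V)=g(V).
\end{equation}
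For a connected graph with nonnegative edge multiplicities this is the usual notion \cite{ABKS}, because the inequality for a disconnected $S$ follows from those for its components. We abbreviate
\[
\mc{B}(Q,\gamma)\coloneqq\brkd(G_{Q,\gamma})/S_\gamma.
\]

For $J\subseteq I$, let $Q^J$ be $Q$ with one more loop at each $j\in J$. Call a divisor \emph{$J$-regular} if it is injective on $V_j$ for every $j\in J$. To \emph{add the staircase on $J$} to a divisor, sort its values on each $V_j$ with $j\in J$ into weakly increasing order and add $(0,1,\dots,\gamma_j-1)$.

\begin{lemma}\label{lem:staircase}
Adding the staircase on $J$ is a bijection from $\mc{B}(Q,\gamma)$ to the set of $J$-regular orbits in $\mc{B}(Q^J,\gamma)$.
\end{lemma}
\begin{proof}
For a divisor sorted on every color, it is enough to test \eqref{eq:break} on unions $S$ of initial segments of the $V_i$. For such $S$, both sides increase by $\sum_{j\in J}\binom{|S\cap V_j|}{2}$.
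\end{proof}

Let $\Gamma$ be a graph on $V$ with nonnegative edge multiplicities, possibly disconnected. Its zonotope $\mc{Z}_\Gamma$ is the Minkowski sum of the segments $[\epsilon_u,\epsilon_v]$ over all edges $uv$. So a point of $\mc{Z}_\Gamma$ is the indegree vector of a \emph{fractional orientation}, in which each edge divides one unit between its endpoints. Let $\one$ denote the all-ones vector.

\begin{lemma}\label{lem:zonotope}
If $\theta\in\bR_{>0}^V$ and $\theta(V)=1$, then $\brkd(\Gamma)$ is the set of lattice points of $\mc{Z}_\Gamma-\one+\theta$.
\end{lemma}
\begin{proof}
It is standard that $\mc{Z}_\Gamma$ is cut out by $x(S)\geq e(S)$ and $x(V)=e(V)$. For nonempty $S$ we have $0<\theta(S)\leq1$. Hence the integer $D(S)$ is at least $e(S)-|S|+\theta(S)$ if and only if it is at least $g(S)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%
\section{Deletion--contraction for DT invariants}\label{sec:recursion}
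%%%%%%%%%%%%%%%%%%%

\subsection{Two moves}

A \emph{move} for $(Q,\gamma)$ is a pair of colors $(i,j)$ such that $b_{uv}>0$ for some distinct $u\in V_i$ and $v\in V_j$. It determines a set of colors $I'$, a linear map $\pi\colon\bZ^{I'}\to\bZ^I$, and a symmetric matrix $d$ indexed by $I'$.
\begin{itemize}
\item \emph{Edge move} ($i\neq j$). Add a color $\star$. Put $\pi(\epsilon_\star)=\epsilon_i+\epsilon_j$ and $d_{ij}=d_{ji}=1$.
\item \emph{Loop move} ($i=j$). Replace $i$ by colors $i_1,\dots,i_{\gamma_i}$. Put $\pi(\epsilon_{i_k})=k\epsilon_i$ and $d_{i_ki_l}=2\min(k,l)$.
\end{itemize}
In both cases $\pi$ fixes the remaining basis vectors, and the remaining entries of $d$ are zero. Define $Q'$ by
\begin{equation}\label{eq:new_quiver}
b'_{hh'}\coloneqq b(\pi\epsilon_h,\pi\epsilon_{h'})-d_{hh'}\qquad(h,h'\in I').
\end{equation}
A \emph{child} of $\gamma$ is a vector $\gamma'\in\bN^{I'}$ with $\pi\gamma'=\gamma$. With $V'$ the vertex set of $G_{Q',\gamma'}$, let
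\[
w(\gamma')\coloneqq\sum_{\{u,v\}\subseteq V'}d_{uv}.
\]
For an edge move, $G_{Q',\gamma'}$ arises by contracting a matching of size $\gamma'_\star$ between $V_i$ and $V_j$, and then deleting $w(\gamma')=\gamma'_i\gamma'_j$ edges. For a loop move, a child is a partition $\mu\vdash\gamma_i$, with $\gamma'_{i_k}$ parts equal to $k$. One contracts disjoint subsets of $V_i$ of sizes $\mu_1,\mu_2,\dots$, and then deletes $w(\gamma')=2\sum_{s<t}\min(\mu_s,\mu_t)$ edges. Edges inside a contracted set are discarded and do not count as deleted.

Our inductions are on the nonnegative integer
\[
N(Q,\gamma)\coloneqq\sum_{\{u,v\}\subseteq V}a_{uv}=e(V)+\sum_h\binom{\gamma_h}{2}.
\]

\begin{lemma}\label{lem:valid}
$Q'$ is a symmetric quiver, and $N(Q',\gamma')<N(Q,\gamma)$ for every child $\gamma'$.
\end{lemma}
\begin{proof}
We have $b_{ij}\geq1$. For an edge move, the entries $b_{ij}-1$, $b_{ii}+b_{ij}$, $b_{jj}+b_{ij}$, and $b_{ii}+b_{jj}+2b_{ij}$ are therefore nonnegative. For a loop move and $k\leq l$ we have $b'_{i_ki_l}\geq k(l-2)$. This bound is nonnegative unless $k=l=1$, when it is $-1$. The other entries clearly satisfy $b'_{hh'}\geq-\delta_{hh'}$.

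The sum $\sum_h\binom{\gamma_h}{2}$ does not increase. The number $e(V)$ drops by $w(\gamma')$ plus the number of edges inside contracted sets. The latter number is positive if anything is contracted, and otherwise $w(\gamma')>0$.
\end{proof}

\subsection{The recursion}

For both moves and all $\delta\in\bN^I$ with $\delta\leq\gamma$ componentwise,
\begin{equation}\label{eq:identities}
\frac1{(q)_\delta}=\sum_{\pi\delta'=\delta}\frac{q^{w(\delta')}}{(q)_{\delta'}}.
\end{equation}
Indeed, after common factors are cancelled, these are the classical identities
\[
\frac1{(q)_k(q)_{k'}}=\sum_l\frac{q^{(k-l)(k'-l)}}{(q)_{k-l}(q)_{k'-l}(q)_l},
\qquad
\frac1{(q)_k}=\sum_{\mu\vdash k}\frac{q^{2\sum_{s<t}\min(\mu_s,\mu_t)}}{\prod_l(q)_{m_l(\mu)}},
\]
where $m_l(\mu)$ is the number of parts equal to $l$. Over a field with $q^{-1}$ elements, the first sorts $k\times k'$ matrices by rank. The second, due to Hall \cite{Hall}, sorts nilpotent matrices by Jordan type.

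\begin{proposition}\label{prop:recursion}
For any move,
\[
\Om_{Q,\gamma}(q)=\sum_{\pi\gamma'=\gamma}q^{w(\gamma')}\,\Om_{Q',\gamma'}(q).
\]
If $(Q,\gamma)$ has no move, then $\Om_{Q,\gamma}$ and $|\mc{B}(Q,\gamma)|$ both equal $1$ when $n=1$, and both vanish when $n\geq2$.
\end{proposition}
\begin{proof}
Only the monomials $z^\delta$ with $\delta\leq\gamma$ affect $\Om_{Q,\gamma}$, so we work modulo all others. By \eqref{eq:new_quiver},
\[
\chi_{Q'}(\delta',\delta')=\chi_Q(\pi\delta',\pi\delta')+2w(\delta')+\sum_hd_{hh}\delta'_h,
\]
and each $d_{hh}$ is even. By \eqref{eq:identities}, the substitution $z'_h\mapsto q^{-d_{hh}/2}z^{\pi\epsilon_h}$ therefore takes $A_{Q'}(z')$ to $A_Q(z)$. It commutes with $\Exp$. Comparing coefficients of $z^\gamma$ inside $\Exp$ gives the recursion.

The case $n=1$ is immediate. Suppose that there is no move and $n\geq2$. Then $g(V)<0$, while \eqref{eq:break} forces $D_v\geq0$ for all $v$. So there are no break divisors. If $\gamma$ is supported on several colors, then no arrows join them, the series factors, and $\Om_{Q,\gamma}=0$. If $\gamma$ is supported on one color $i$, then $a_{ii}\leq1$. By Euler's identities the series is $\Exp(-q^{1/2}z_i/(1-q))$ or $\Exp(z_i/(1-q))$, and again $\Om_{Q,\gamma}=0$.
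\end{proof}

For $\gamma=(1,\dots,1)$ the recursion reads $\Om_G=\Om_{G/e}+q\,\Om_{G-e}$, which is the usual one for the specialization $q^{g(V)}T_G(1,q^{-1})$ of the Tutte polynomial.

%%%%%%%%%%%%%%%%%%%
\section{Deletion--contraction for break divisors}\label{sec:statistic}
%%%%%%%%%%%%%%%%%%%

For each move we now construct a bijection
\begin{equation}\label{eq:goal}
\mc{B}(Q,\gamma)\longrightarrow\bigsqcup_{\pi\gamma'=\gamma}\mc{B}(Q',\gamma'),\qquad D\longmapsto D'.
\end{equation}

\subsection{Strings}

A \emph{string} is a pair $(k,r)\in\bZ_{>0}\times\bZ$, and $k$ is its \emph{length}. For a finite multiset $T=\{(k_s,r_s)\}_s$ of strings put
\[
k(T)\coloneqq\sum_sk_s,\qquad E(T)\coloneqq\sum_sr_s+2\sum_{s<s'}\min(k_s,k_{s'}).
\]
Let $\lambda$ be a finite multiset of integers, in which $c$ has multiplicity $m_c$. Its \emph{width} is $k\coloneqq\max_c(m_c+m_{c+1})$. If $\lambda$ is nonempty, choose $c$ attaining this maximum and record the string $(k,r)$ with
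\[
r\coloneqq kc+m_{c+1}-2\,\#\{x\in\lambda: x<c\}.
\]
Then remove all copies of $c$ and $c+1$, and subtract $2$ from all larger elements. Call the result $\bar\lambda$. Repeating this step until nothing is left gives a multiset of strings $\Str(\lambda)$.

This is a form of the quasi-particle decomposition of partitions that goes back to Burge \cite{Bur}; see also \cite{War} and Oblak's algorithm \cite{Obl}. Formula \eqref{eq:tau} is modeled on the ultradiscrete tau functions of \cite{KSY}. We prove the exact statement that we need.

\begin{lemma}\label{lem:strings}
The multiset $\Str(\lambda)$ does not depend on the choices, and $\Str$ is a bijection from finite multisets of integers to finite multisets of strings. For all $t\in\bZ$,
\begin{equation}\label{eq:tau}
\tau_\lambda(t)\coloneqq\sum_{x\in\lambda}\min(0,x-t)=\min_{T\subseteq\Str(\lambda)}\bigl(E(T)-t\,k(T)\bigr).
\end{equation}
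\end{lemma}
\begin{proof}
Write $\bar m$ for multiplicities in $\bar\lambda$. For any multiset $\bar\lambda$ and any string $(k,r)$, put
\[
\psi(t)\coloneqq r-kt+\tau_{\bar\lambda}(t-2)-\tau_{\bar\lambda}(t)
=r-kt+\bar m_{t-1}+2\,\#\{x\in\bar\lambda:x\leq t-2\}.
\]
Then
\begin{equation}\label{eq:psi_difference}
\psi(t)-\psi(t+1)=k-\bar m_{t-1}-\bar m_t.
\end{equation}

Suppose that $\bar\lambda$ and $(k,r)$ come from $\lambda$ by a step at $c$. Maximality gives $m_{c-1}\leq m_{c+1}$ and $m_{c+2}\leq m_c$. Hence $\bar m_{c-1}+\bar m_c=m_{c-1}+m_{c+2}\leq k$. So $\bar\lambda$ has width at most $k$, and $\psi$ is weakly decreasing. From the definition of $r$,
\begin{equation}\label{eq:psi_values}
\psi(c)=m_{c+1}-m_{c-1}\geq0,\qquad\psi(c+1)=m_{c+2}-m_c\leq0.
\end{equation}
Directly from the definitions, $\tau_\lambda(t)$ equals $\tau_{\bar\lambda}(t)$ for $t\leq c$, and equals $r-kt+\tau_{\bar\lambda}(t-2)$ for $t\geq c+1$. Therefore
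\[
\tau_\lambda(t)=\min\bigl(\tau_{\bar\lambda}(t),\ r-kt+\tau_{\bar\lambda}(t-2)\bigr)\qquad(t\in\bZ).
\]
All later strings have length at most $k$, so adjoining $(k,r)$ to a multiset $T$ of them raises $E$ by $r+2k(T)$. The right side of \eqref{eq:tau} thus obeys the same recursion. This proves \eqref{eq:tau} for any sequence of choices.

If $c$ and $c+1$ both attain the width, then $m_c=m_{c+2}$, and the two steps have the same outcome. If $c$ and $c'\geq c+2$ both attain it, then the two steps can be made one after the other in either order, with the same two strings and the same remainder. Independence of the choices follows by induction on the size of $\lambda$. Since $\tau_\lambda$ determines $\lambda$, the map $\Str$ is injective.

Finally, take a nonempty multiset of strings and remove a longest one, $(k,r)$. By induction the rest is $\Str(\bar\lambda)$ for some $\bar\lambda$, whose width is then at most $k$. So $\psi$ decreases weakly from $+\infty$ to $-\infty$. Choose $c$ with $\psi(c)\geq0\geq\psi(c+1)$. Form $\lambda$ by adding $2$ to the elements of $\bar\lambda$ that are at least $c$, and inserting $c$ and $c+1$ with multiplicities
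\[
m_c\coloneqq\bar m_c-\psi(c+1),\qquad m_{c+1}\coloneqq\bar m_{c-1}+\psi(c).
\]
By \eqref{eq:psi_difference} their sum is $k$. Also $m_{c-1}\leq m_{c+1}$ and $m_{c+2}\leq m_c$, so $\lambda$ has width $k$. The step at $c$ leaves $\bar\lambda$, and the first equality in \eqref{eq:psi_values} shows that it records $(k,r)$.
\end{proof}

\subsection{The loop move}

Consider a move $(i,i)$, and put $g_k\coloneqq b_{ii}\binom k2-k+1$. Given $D\in\bZ^V$, let $\lambda$ be the multiset of its values on $V_i$. Define $D'$ by replacing $V_i$ with one vertex of color $i_k$ and value $r-g_k$ for each string $(k,r)$ of $\Str(\lambda)$. The other values are unchanged.

\begin{proposition}\label{prop:loop}
For a loop move, $D\mapsto D'$ is a bijection as in \eqref{eq:goal}.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:strings} the map is a bijection on orbits of arbitrary integer vectors. We must show that $D$ is a break divisor if and only if $D'$ is.

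For $R\subseteq V\setminus V_i$ and $0\leq s\leq\gamma_i$, put $F_R(s)\coloneqq g(R\cup S)-D(R)$, where $S\subseteq V_i$ has $s$ elements. The second differences of $F_R$ equal $b_{ii}$, except that the first one of $F_\emptyset$ equals $b_{ii}-1$. So $F_R$ is convex and integer-valued. It is therefore a maximum of affine functions with \emph{integer} slopes.

Let $\Lambda(s)$ be the sum of the $s$ smallest elements of $\lambda$. The inequalities \eqref{eq:break} for $D$ say that $\Lambda(s)\geq F_R(s)$ for all $R$ and $s$. Now identify each $T\subseteq\Str(\lambda)$ with a set of new vertices, and write $g'$ for the function $g$ of the child. Equation \eqref{eq:new_quiver} gives
\[
D'(R\cup T)-g'(R\cup T)=E(T)-F_R(k(T)).
\]
So the inequalities for $D'$ say that $E(T)\geq F_R(k(T))$ for all $R$ and $T$.

We have $\min_s(\Lambda(s)-ts)=\tau_\lambda(t)$. By \eqref{eq:tau}, for $t\in\bZ$ and any constant $c$,
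\[
\Lambda(s)\geq ts+c\ \text{ for all }s
\quad\Longleftrightarrow\quad
E(T)\geq t\,k(T)+c\ \text{ for all }T.
\]
Hence the two systems of inequalities are equivalent. For large $t$, \eqref{eq:tau} gives $E(\Str(\lambda))=\Lambda(\gamma_i)$, so the two equality conditions are equivalent as well.
\end{proof}

\subsection{The edge move}

Consider a move $(i,j)$ with $i\neq j$. We have to choose a matching without breaking the symmetry, and we do so by a nearest point construction. This is in the spirit of the geometric bijections of \cite{BBY}, and of the convexity argument of Yang--Yang \cite{YY} for Bethe equations.

The graph $G^+\coloneqq G_{Q^I,\gamma}$ has $a_{uv}\geq0$ edges between $u$ and $v$. Let $K$ be the graph on $V$ with one edge between each vertex of $V_i$ and each vertex of $V_j$. Let $H$ be $G^+$ with the edges of $K$ removed, and put
\[
P\coloneqq\mc{Z}_H-\bigl(1-\tfrac1n\bigr)\one.
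\]
By Lemma~\ref{lem:zonotope}, $\brkd(G^+)$ is the set of lattice points of $P+\mc{Z}_K$.

A \emph{potential} is a vector $\rho\in\bR^V$ with $\rho(V)=0$. Its \emph{levels} are the maximal subsets of $V$ on which it is constant. Let $\phi(\rho)$ be the point of $P$ nearest to $\rho$ in the Euclidean norm. The map $\phi$ is $S_\gamma$-equivariant, so $\phi(\rho)$ is constant on $X\cap V_h$ for every level $X$ and color $h$. For a polyhedron $C$, let $C^\rho$ be the possibly empty set of points at which $\langle\rho,-\rangle$ attains its maximum on $C$. For a matching $M$ in $K$, let $\pr_M\colon\bR^V\to\bR^{V/M}$ add up the two coordinates of each matched pair.

\begin{lemma}\label{lem:potential}
Let $C$ be $\mc{Z}_K$ or $\ker\pr_M$. For each lattice point $y\in P+C$ there is exactly one potential $\rho$ with $y-\phi(\rho)\in C^\rho$.
\end{lemma}
\begin{proof}
Write $\mc{N}_C(x)\coloneqq\{\nu:x\in C^\nu\}$ for normal cones. For $p\in P$, we have $p=\phi(\rho)$ if and only if $\rho-p\in\mc{N}_P(p)$. So we seek $p\in P\cap(y-C)$ and $\rho$ with
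\[
\rho-p\in\mc{N}_P(p),\qquad\rho\in\mc{N}_C(y-p).
\]
Both cones contain $\bR\one$, so the condition $\rho(V)=0$ can always be arranged. Such a $\rho$ exists exactly when $-p\in\mc{N}_P(p)-\mc{N}_C(y-p)$. As we are dealing with polyhedra, this difference is the normal cone of $P\cap(y-C)$ at $p$. The condition therefore says that $p$ is the point of least norm in $P\cap(y-C)$. This proves the existence of $\rho$ and the uniqueness of $p$.

Let $\rho$ and $\rho'$ be two solutions, and let $S$ be a level of $\rho-\rho'$. Represent $p+(1-\frac1n)\one$ by a fractional orientation of $H$. If an edge gives a positive share to both endpoints, then every vector in $\mc{N}_P(p)$ takes equal values at these endpoints. Hence so does $\rho-\rho'$. Thus no such edge leaves $S$, and $p(S)\in|S|/n+\bZ$. If $C=\mc{Z}_K$, the same argument gives $(y-p)(S)\in\bZ$. If $C=\ker\pr_M$, then $\rho$ and $\rho'$ are constant on matched pairs, and $(y-p)(S)=0$. Since $y(S)\in\bZ$, we get $|S|=n$. So $\rho=\rho'$.
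\end{proof}

A point $\kappa\in\mc{Z}_K^\rho$ is obtained by orienting each edge between different levels towards the higher one, and orienting the edges inside levels fractionally. The contribution of the edges inside a level $X$ is a point $\kappa^X\in\mc{Z}_{K[X]}$, which we call the \emph{local part} of $\kappa$. The other edges contribute an integer constant on each $X\cap V_h$.

\begin{lemma}\label{lem:local}
Let $k,k'\geq0$ and $\xi,\zeta\in\bR$. Consider the points $(\alpha;\beta)$ in the zonotope of the complete bipartite graph $K_{k,k'}$ such that $\alpha\in(\bZ-\xi)^k$ and $\beta\in(\bZ-\zeta)^{k'}$ are strictly increasing. Sending such a point to the number of nonzero entries of $\beta$ is a bijection onto the set of integers $l\geq0$ such that
\begin{equation}\label{eq:local}
k-l,\ k'-l\in\{0,1\},\qquad
\xi\in\bZ\text{ if }k>l,\qquad
\zeta\in\bZ\text{ if }k'>l,\qquad
\xi+\zeta\in\bZ\text{ if }l>0.
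\end{equation}
\end{lemma}
\begin{proof}
We claim that, as $\xi$ and $\zeta$ vary, the points in question are those in the following table, where $l\geq0$ and $0\leq f<1$.
\[
\begin{array}{c|c|c|c}
 &(k,k')&\alpha&\beta\\ \hline
\text{(a)}&(l,l)&(f,f+1,\dots,f+l-1)&(1-f,\dots,l-f)\\
\text{(b)}&(l+1,l)&(0,\dots,l)&(1,\dots,l)\\
\text{(c)}&(l,l+1)&(1,\dots,l)&(0,\dots,l)\\
\text{(d)}&(l+1,l+1)&(1,\dots,l+1)&(0,\dots,l)
\end{array}
\]
The lemma follows by comparing each row with \eqref{eq:local}.

The integer points in the table arise by listing the vertices with alternating sides and orienting every edge towards its later endpoint. The other points of type (a) are convex combinations of two of these.

Conversely, the entries of $\alpha$ lie in $[0,k']$ and those of $\beta$ lie in $[0,k]$, so $|k-k'|\leq1$. If $0$ occurs in $\alpha$, then all entries of $\beta$ are at least $1$. If $k'$ occurs in $\alpha$, then they are at most $k-1$. For $k=k'+1$ this forces (b), and by symmetry $k'=k+1$ forces (c). Let $k=k'\geq1$, so that all entries together sum to $k^2$. If $0$ occurs in $\alpha$, then $\beta=(1,\dots,k)$, and the sum forces (a) with $f=0$. If $0$ occurs in $\beta$, we get (d) in the same way. Otherwise both sequences lie in $(0,k]$ and so increase in steps of $1$. The sum then gives $\alpha_1+\beta_1=1$, which is (a).
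\end{proof}

We can now define the map. Let $\one_\star$ be the indicator vector of the contracted vertices. Given $D\in\mc{B}(Q,\gamma)$, proceed as follows.
\begin{enumerate}
\item Add the staircase on $I$ to get $y\in\brkd(G^+)$. Let $\rho$ be its potential for $C=\mc{Z}_K$, and put $\kappa\coloneqq y-\phi(\rho)$.
\item In each level $X$, match the vertices of color $j$ at which $\kappa^X$ is nonzero to distinct vertices of $X\cap V_i$. Let $M$ be the resulting matching, and give its pairs the color $\star$.
\item Let $D'$ be $\pr_M\phi(\rho)-(b_{ij}-2)\one_\star$ with the staircase on $I$ removed.
\end{enumerate}

\begin{proposition}\label{prop:edge}
For an edge move, $D\mapsto D'$ is a well-defined bijection as in \eqref{eq:goal}.
\end{proposition}
\begin{proof}
We describe both sides of \eqref{eq:goal} by potentials, and then compare them one potential at a time.

\emph{The left side.} By Lemma~\ref{lem:potential}, the formula $y=\phi(\rho)+\kappa$ identifies $\brkd(G^+)$ equivariantly with the set of pairs $(\rho,\kappa)$ such that $\kappa\in\mc{Z}_K^\rho$ and $\phi(\rho)+\kappa$ is integral. Suppose that $u$ and $v$ have the same color and $y_u=y_v$. Their transposition fixes $y$, so by uniqueness it fixes $\rho$, and $u,v$ lie in one level. It follows that $y$ is $I$-regular if and only if $\kappa$ is injective on each $X\cap V_h$. By Lemma~\ref{lem:staircase}, $\mc{B}(Q,\gamma)$ is the set of $S_\gamma$-orbits of pairs $(\rho,\kappa)$ such that
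\begin{itemize}
\item[(A)] $\kappa\in\mc{Z}_K^\rho$, the vector $\phi(\rho)+\kappa$ is integral, and $\kappa$ is injective on each $X\cap V_h$.
\end{itemize}

\emph{The right side.} Let $M$ be a matching in $K$, and let $\gamma'$ be the child with $\gamma'_\star=|M|$. In the contraction $H/M$, a matched pair is joined to an unmatched vertex of color $i$ by $a_{ii}+a_{ij}-1=b'_{\star i}$ edges, and to another pair by $a_{ii}+a_{jj}+2(a_{ij}-1)=b'_{\star\star}$ edges. The other multiplicities are checked in the same way, and we find $H/M=G_{(Q')^I,\gamma'}$. Each pair contains $b_{ij}-1$ edges of $H$, so
\[
\pr_MP=\mc{Z}_{H/M}-\one+\pr_M\bigl(\tfrac1n\one\bigr)+(b_{ij}-2)\one_\star.
\]
By Lemma~\ref{lem:zonotope}, subtracting $(b_{ij}-2)\one_\star$ identifies the lattice points $y'$ of $\pr_MP$ with $\brkd(H/M)$.

Apply Lemma~\ref{lem:potential} with $C=\ker\pr_M$ to an integral preimage of $y'$. It shows that there is a unique potential $\rho$ which is constant on matched pairs and satisfies $\pr_M\phi(\rho)=y'$. As before, two unmatched vertices of one color have the same value of $y'$ if and only if they lie in one level. The group $S_\gamma$ is transitive on matchings of a given size, and the stabilizer of $M$ acts on $V/M$ as $S_{\gamma'}$. By Lemma~\ref{lem:staircase}, the right side of \eqref{eq:goal} is the set of $S_\gamma$-orbits of pairs $(\rho,M)$ such that
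\begin{itemize}
\item[(B)] each edge of $M$ lies in a level, the vector $\pr_M\phi(\rho)$ is integral, and each $X\cap V_h$ has at most one unmatched vertex.
\end{itemize}

\emph{Comparison.} Fix $\rho$. Its stabilizer is the product of the symmetric groups of the sets $X\cap V_h$. We need a bijection between its orbits on the $\kappa$ satisfying (A) and its orbits on the $M$ satisfying (B). Both conditions split over the levels $X$. For $h\neq i,j$, both say that $X\cap V_h$ has at most one element and that $\phi(\rho)$ is integral there.

Let $k=|X\cap V_i|$ and $k'=|X\cap V_j|$. Let $\xi$ and $\zeta$ be the values of $\phi(\rho)$ on these sets, chosen arbitrarily if a set is empty. An orbit of local parts allowed by (A) is a point $(\alpha;\beta)$ as in Lemma~\ref{lem:local}. An orbit of matchings in $X$ is determined by its size $l$, and (B) becomes \eqref{eq:local}. Lemma~\ref{lem:local} is thus the required bijection, and it is the rule used in step (2).
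\end{proof}

\subsection{The statistic}

Fix one move for every pair $(Q,\gamma)$ that has one. For instance, keep the colors in a list, append new colors at the end, and take the lexicographically first move. For $D\in\mc{B}(Q,\gamma)$ define
\[
\del(D)\coloneqq
\begin{cases}
0&\text{if there is no move},\\
w(\gamma')+\del(D')&\text{if the move sends $D$ to $D'\in\mc{B}(Q',\gamma')$}.
\end{cases}
\]
By Lemma~\ref{lem:valid} the computation ends after at most $N(Q,\gamma)$ moves.

\begin{theorem}\label{thm:statistic}
For every symmetric quiver $Q$ and every $\gamma\neq0$, we have
\[
\Om_{Q,\gamma}(q)=\sum_{D\in\mc{B}(Q,\gamma)}q^{\del(D)}.
\]
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:loop} and~\ref{prop:edge}, the right side obeys the recursion of Proposition~\ref{prop:recursion}. The same proposition shows that the two sides agree when there is no move. Now induct on $N(Q,\gamma)$.
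\end{proof}

\begin{example}
For the $2$-loop quiver and $\gamma=(5)$, the covering graph is $K_5$. The loop move acts on the five orbits as follows.
\[
\begin{array}{c|c|c|c|c}
D&\text{strings}&w&D'&\del(D)\\ \hline
(1,1,1,1,2)&(5,6)&0&(0)&0\\
(0,1,1,1,3)&(4,3),\ (1,1)&2&(0;1)&2\\
(0,1,1,2,2)&(4,4),\ (1,0)&2&(1;0)&3\\
(0,0,1,2,3)&(3,1),\ (2,1)&4&(0;1)&4\\
(0,0,2,2,2)&(3,2),\ (2,0)&4&(1;0)&5
\end{array}
\]
In the last four rows the new graph is a double edge. The edge move, with $i$ the color of the longer string, contracts it for $(0;1)$ and deletes one edge for $(1;0)$. Thus $\Om_{Q,(5)}=1+q^2+q^3+q^4+q^5$.
\end{example}

\begin{example}
Let $Q$ have two colors with all $a_{ij}=1$, and let $\gamma=(2,3)$. Then $G_{Q,\gamma}=K_{2,3}$, $G^+=K_5$, and $H=K_2\sqcup K_3$. For $D=(0,1;0,0,1)$ we have $y=(0,2;0,1,3)$ and
\[
\phi(\rho)=\bigl(-\tfrac35,0;-\tfrac25,0,1\bigr),\qquad
\kappa=\bigl(\tfrac35,2;\tfrac25,1,2\bigr),\qquad
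\rho\equiv\bigl(0,\tfrac35;0,\tfrac25,\tfrac75\bigr)\bmod\bR\one.
\]
So one pair is contracted and two edges are deleted. What remains is the zero divisor on a tree, and $\del(D)=2$.

For the other orbits $(0,0;0,1,1)$, $(1,1;0,0,0)$, and $(0,2;0,0,0)$, two pairs are contracted and nothing is deleted. With the color $\star$ listed first, their images are $(0,1;1)$, $(1,1;0)$, and $(0,2;0)$. Continuing with the loop move at $\star$, and then as in the previous example, gives $\del=0$, $1$, and $2$. The total $1+q+2q^2$ agrees with the computation in \cite[Section 4.3]{RRT}.
\end{example}

%%%%%%%%%%%%%%%%%%%
\section{Free generators for the cohomological Hall algebra}\label{sec:generators}
%%%%%%%%%%%%%%%%%%%

Let $\mc{H}_\gamma\coloneqq\bQ[x_v:v\in V]^{S_\gamma}$. For $f_1\in\mc{H}_{\delta}$ and $f_2\in\mc{H}_{\gamma-\delta}$, the product in $\mc{H}=\bigoplus_\gamma\mc{H}_\gamma$ is
\begin{equation}\label{eq:shuffle}
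f_1*f_2=\sum_Sf_1(x_u:u\in S)\,f_2(x_v:v\notin S)\prod_{u\in S,\ v\notin S}(x_v-x_u)^{b_{uv}},
\end{equation}
summed over $S\subseteq V$ with $|S\cap V_h|=\delta_h$ for all $h$. Give a polynomial of degree $k$ in $\mc{H}_\gamma$ the cohomological degree $2k+\chi_Q(\gamma,\gamma)$. After the product is twisted by signs that depend only on the dimension vectors, $\mc{H}$ is supercommutative \cite[Section 2]{KS11}. Freeness refers to this twisted product. Let $\mc{D}_\gamma\subseteq\mc{H}_\gamma$ be the span of the products \eqref{eq:shuffle} with $\delta\neq0,\gamma$.

\subsection{Lifting polynomials along a move}

We filter $\mc{H}$ by restriction to diagonals, a method due to Feigin--Stoyanovsky \cite{FS}. Fix a move $(i,j)$ for $(Q,\gamma)$. Let $\mc{H}'$ be the algebra of $Q'$, with variables $y_u$. Consider $\delta'\in\bN^{I'}$ such that $\delta\coloneqq\pi\delta'\leq\gamma$. In this subsection $V$, $V'$, and $K$ refer to $\delta$ and $\delta'$.

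Choose a map $c\colon V\to V'$ whose fiber over each vertex of color $h$ has dimension vector $\pi\epsilon_h$. The substitution $x_v\mapsto y_{c(v)}$ defines $\res_{\delta'}\colon\mc{H}_\delta\to\mc{H}'_{\delta'}$, independently of $c$. Put
\[
W_{\delta'}\coloneqq\prod_{\{u,v\}\subseteq V'}(y_v-y_u)^{d_{uv}},
\]
where for an edge move $u$ is the vertex of color $i$. This is an $S_{\delta'}$-invariant polynomial of degree $w(\delta')$.

Totally order each fiber of $\pi$ by a relation $\prec$. For an edge move compare $\delta'_\star$. For a loop move compare $(\delta'_{i_{\gamma_i}},\dots,\delta'_{i_1})$ lexicographically, which refines the dominance order on partitions. Both orders are compatible with addition. Call $F\in\mc{H}_\delta$ a \emph{lift} of $f\in\mc{H}'_{\delta'}$ if
\[
\res_{\delta'}F=W_{\delta'}f\qquad\text{and}\qquad\res_{\eta'}F=0\ \text{ for all }\eta'\succ\delta'.
\]

Here are explicit lifts. Let $\Sym$ denote summation over $S_\delta$, and let $\Delta(U)$ be the Vandermonde determinant in the variables indexed by $U$. For an edge move, take the matching $M$ contracted by $c$, and let $U_i\subseteq V_i$ and $U_j\subseteq V_j$ be the sets of unmatched vertices. Obtain $\tilde f$ from $f$ by replacing the variable of each pair by the variable of its endpoint of color $i$. Set
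\begin{equation}\label{eq:lift_edge}
L(f)\coloneqq\Sym\Biggl(\tilde f\cdot\frac{\Delta(U_i)\Delta(U_j)}{\Delta(V_i)\Delta(V_j)}\prod_{uv\in K\setminus M}(x_v-x_u)\Biggr).
\end{equation}
This is an alternant in the colors $i$ and $j$ divided by $\Delta(V_i)\Delta(V_j)$, so it is a polynomial.

For a loop move, identify $V_i$ with the Young diagram of the partition $\mu$ given by $\delta'$, with columns $C_1,C_2,\dots$. Write $f$ in terms of the power sums $\mathsf p_r$, $1\leq r\leq\delta'_{i_k}$, of the variables of each color $i_k$. Obtain $\tilde f$ by replacing each such power sum by $\mathsf p_r(C_k)-\mathsf p_r(C_{k+1})$. Set\footnote{For $f=1$ and rectangular $\mu$, such polynomials appear in \cite{CGT}.}
\begin{equation}\label{eq:lift_loop}
L(f)\coloneqq\Sym\Bigl(\tilde f\cdot\prod_k\Delta(C_k)^2\Bigr).
\end{equation}
In both cases the variables of untouched vertices are simply renamed, and $L$ is linear and raises degrees by $w(\delta')$.

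\begin{lemma}\label{lem:lifts}
The following hold.
\begin{enumerate}
\item Up to a nonzero factor depending only on $\delta'$, the polynomial $L(f)$ is a lift of $f$.
\item If $F_1$ and $F_2$ are lifts of $f_1$ and $f_2$, then $\pm F_1*F_2$ is a lift of $f_1*f_2$, provided that the total dimension vector is at most $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For an edge move, let the restriction identify the variables along a matching $M_0$. No denominator in \eqref{eq:lift_edge} vanishes identically. The term of a permutation $\varpi$ vanishes unless $M_0\subseteq\varpi M$. So all terms vanish if $|M_0|>|M|$. If $M_0=M$, only the stabilizer of $M$ contributes. In the term of the identity, the factors involving a contracted variable cancel against the Vandermonde quotient, leaving $\pm W_{\delta'}f$. This is $S_{\delta'}$-invariant, so all contributing terms are equal.

For a loop move, restrict along a partition $\nu$. Each term of \eqref{eq:lift_loop} fills the diagram of $\mu$ with $\nu_s$ copies of a variable $y_s$, for every $s$. The term vanishes if some column has a repeated entry. Otherwise
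\[
\nu_1+\cdots+\nu_s\leq\sum_k\min(s,|C_k|)=\mu_1+\cdots+\mu_s\qquad\text{for all }s,
\]
and so $\nu\preceq\mu$. If $\nu=\mu$, these equalities force $C_k$ to contain exactly the $y_s$ with $\mu_s\geq k$. Then $\tilde f$ becomes $f$, and $\prod_k\Delta(C_k)^2$ becomes $W_{\delta'}$. The filling by rows is one such term.

(2) Let $f_1$ and $f_2$ have dimension vectors $\delta'_1$ and $\delta'_2$, and apply $\res_{\eta'}$ to the sum \eqref{eq:shuffle} for $F_1*F_2$. Two vertices in one fiber of $c$ have $b_{uv}=b_{ij}>0$. So no denominator vanishes identically, and every term in which $S$ splits a fiber is killed. The other terms are indexed by subsets $S'$ of the new vertex set, and equal
\[
\res_{\eta'_1}(F_1)\,\res_{\eta'_2}(F_2)\prod_{u\in S',\ v\notin S'}(y_v-y_u)^{b'_{uv}+d_{uv}},
\]
where $\eta'_1$ and $\eta'_2$ are the dimension vectors of $S'$ and its complement. Such a term vanishes unless $\eta'_1\preceq\delta'_1$ and $\eta'_2\preceq\delta'_2$. Hence the sum is zero for $\eta'\succ\delta'_1+\delta'_2$. For $\eta'=\delta'_1+\delta'_2$, only terms with $\eta'_1=\delta'_1$ remain. In these, $W_{\delta'_1}W_{\delta'_2}\prod(y_v-y_u)^{d_{uv}}=\pm W_{\eta'}$, with a sign independent of $S'$. The sum is $\pm W_{\eta'}\cdot(f_1*f_2)$.
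\end{proof}

\subsection{The generators}

Rescale $L$ so that $L(f)$ is a lift of $f$. For $D\in\mc{B}(Q,\gamma)$, put $f_D\coloneqq1$ if there is no move, and $f_D\coloneqq L(f_{D'})$ otherwise. Then $f_D$ is homogeneous of degree $\del(D)$.

For a connected graph $G$, let $I(G)\subseteq\bQ[x_v:v\in V]$ be the ideal generated by $\sigma_\gamma$ and the cut polynomials $\prod_{u\in S,\,v\notin S}(x_v-x_u)^{b_{uv}}$ with $\emptyset\neq S\neq V$. Recall from \cite[Section 2]{RRT} that the polynomial ring is the direct sum of the $S_\gamma$-stable subspaces $\mc{P}(G)$ and $I(G)$.

\begin{theorem}\label{thm:generators}
The elements $\sigma_\gamma^rf_D$, for $\gamma\neq0$, $D\in\mc{B}(Q,\gamma)$, and $r\geq0$, freely generate the supercommutative algebra $\mc{H}$. If $Q$ has enough loops and $G=G_{Q,\gamma}$ is connected, then the projections of the $f_D$ along $I(G)$ form a basis of $\mc{P}(G)^{S_\gamma}$.
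\end{theorem}
\begin{proof}
We first show by induction on $N(Q,\gamma)$ that
\begin{equation}\label{eq:span}
\mc{H}_\gamma=\mc{D}_\gamma+\sum_{D\in\mc{B}(Q,\gamma)}\bQ[\sigma]\,f_D
\end{equation}
for every $S_\gamma$-invariant linear form $\sigma$ with positive coefficients.

Suppose that there is no move. The case $n=1$ is clear. For $n\geq2$ we have $\mc{H}_\gamma=\mc{D}_\gamma$. Indeed, between different colors in the support, $*$ is the ordinary product. On a single color, products of one-variable monomials give nonzero multiples of all monomial symmetric polynomials if $b_{ii}=0$, and of all Schur polynomials if $b_{ii}=-1$.

Now suppose that there is a move. The map $L\colon\bigoplus_{\pi\gamma'=\gamma}\mc{H}'_{\gamma'}\to\mc{H}_\gamma$ is injective, because it is triangular with respect to the restrictions. By \eqref{eq:identities} it is bijective. Hence two lifts of one element of $\mc{H}'_{\gamma'}$ differ by an element of $\sum_{\eta'\prec\gamma'}L(\mc{H}'_{\eta'})$.

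Let $\mc{U}$ be the right side of \eqref{eq:span}. The form $\sigma'\coloneqq\res_{\gamma'}\sigma$ has positive coefficients. By induction, $\mc{H}'_{\gamma'}$ is spanned by products and by the elements $(\sigma')^rf_{D'}$. Products have lifts in $\mc{D}_\gamma$ by Lemma~\ref{lem:lifts}, and $(\sigma')^rf_{D'}$ has the lift $\sigma^rf_D$. So every element of $\mc{H}'_{\gamma'}$ has a lift in $\mc{U}$, and
\[
L(\mc{H}'_{\gamma'})\subseteq\mc{U}+\sum_{\eta'\prec\gamma'}L(\mc{H}'_{\eta'}).
\]
Induction along $\prec$ proves \eqref{eq:span}.

By \eqref{eq:span}, the free supercommutative algebra on the symbols $\sigma_\gamma^rf_D$ surjects onto $\mc{H}$. Count cohomological degree $k$ with weight $(-q^{1/2})^k$. The Hilbert series of $\mc{H}$ is then the left side of \eqref{eq:def_dt}. By Theorem~\ref{thm:statistic}, that of the free algebra is the right side. So the surjection is an isomorphism.

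In particular, the $\sigma_\gamma^rf_D$ form a basis of $\mc{H}_\gamma/\mc{D}_\gamma$. By \eqref{eq:shuffle} we have $\sigma_\gamma\mc{D}_\gamma\subseteq\mc{D}_\gamma$, so the $f_D$ form a basis of $\mc{H}_\gamma/(\mc{D}_\gamma+\sigma_\gamma\mc{H}_\gamma)$. If $Q$ has enough loops, then $\mc{D}_\gamma$ is spanned by the symmetrizations of multiples of cut polynomials. Hence $\mc{D}_\gamma+\sigma_\gamma\mc{H}_\gamma=I(G)^{S_\gamma}$, and the last claim follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%
\section{What else the statistic counts}\label{sec:applications}
%%%%%%%%%%%%%%%%%%%

\subsection{The graded character of the slim subgraph space}

Let $Q$ have enough loops, and let $G=G_{Q,\gamma}$ be connected. Given partitions $\lambda^i\vdash\gamma_i$, split each color $i$ into colors $(i,s)$ of dimension $\lambda^i_s$, and put $b_{(i,s),(j,t)}\coloneqq b_{ij}$. The resulting symmetric quiver has the same covering graph $G$, and its symmetry group is the Young subgroup $S_{\boldsymbol\lambda}\subseteq S_\gamma$. For complete multigraphs this splitting is used in \cite[Section 5.4]{RRT}. Let $\del_{\boldsymbol\lambda}$ be the statistic of the split quiver.

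\begin{corollary}\label{cor:frobenius}
The graded Frobenius characteristic of the $S_\gamma$-module $\mc{P}(G)$ has the monomial expansion
\[
\sum_{\boldsymbol\lambda}\ \sum_{D\in\brkd(G)/S_{\boldsymbol\lambda}}q^{\del_{\boldsymbol\lambda}(D)}\prod_{i\in I}m_{\lambda^i}(X_i).
\]
\end{corollary}
\begin{proof}
The coefficient of $\prod_im_{\lambda^i}(X_i)$ is $\mathrm{Hilb}(\mc{P}(G)^{S_{\boldsymbol\lambda}})$. Apply \eqref{eq:rrt} and Theorem~\ref{thm:statistic} to the split quiver.
\end{proof}

This covers the modules $\mc{P}(K_n^m)$ of Berget--Rhoades \cite{BR}, which also appear in recent work of Letellier--Rodriguez Villegas \cite{LRV}. A positive rule for their Schur expansion, asked for in \cite[Section 5.3]{RRT}, does not follow from our results.

\subsection{Kac polynomials}

Let $\Gamma$ be any quiver, not necessarily symmetric, with $c_{ij}$ arrows from $i$ to $j$ and with all $c_{ii}\geq1$. Its Kac polynomial $\mathsf A_{\Gamma,\gamma}(q)$ counts the isomorphism classes of absolutely indecomposable representations of dimension $\gamma$ over $\mathbb{F}_q$. Following Mozgovoy \cite{Moz}, let $Q$ be the symmetric quiver with colors $(i,k)$, $1\leq k\leq\gamma_i$, and
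\[
b_{(i,k),(j,l)}\coloneqq(c_{ij}+c_{ji}-2\delta_{ij})\min(k,l).
\]

\begin{corollary}
With $\mathbf m$ running over the dimension vectors of $Q$ that satisfy $\sum_kk\,m_{(i,k)}=\gamma_i$ for all $i$, we have
\[
\mathsf A_{\Gamma,\gamma}(q)=\sum_{\mathbf m}\ \sum_{D\in\mc{B}(Q,\mathbf m)}q^{1+b(\mathbf m,\mathbf m)/2-\del(D)}.
\]
\end{corollary}
\begin{proof}
Hua's formula \cite{Hua}, with $q$ inverted, says that
\[
A_Q\big|_{z_{(i,k)}=z_i^k}=\Exp\Biggl(\sum_{\delta\neq0}\frac{\mathsf A_{\Gamma,\delta}(q^{-1})}{q^{-1}-1}z^\delta\Biggr)
\]
in all degrees $\delta\leq\gamma$. The number $b(\mathbf m,\mathbf m)$ is even, so comparison with \eqref{eq:def_dt} gives
\[
q\,\mathsf A_{\Gamma,\gamma}(q^{-1})=\sum_{\mathbf m}q^{-b(\mathbf m,\mathbf m)/2}\,\Om_{Q,\mathbf m}(q).
\]
Now apply Theorem~\ref{thm:statistic}.
\end{proof}

\begin{example}
Take one vertex with $c$ loops and $\gamma=(2)$. The vector $\mathbf m=(0,1)$ contributes $q^{2c-1}$. For $\mathbf m=(2,0)$ the covering graph has two vertices joined by $2c-2$ edges, and $\del$ takes each of the values $0,2,\dots,2c-4$ once. We recover the known count $q^{2c-1}+q^{2c+1}+\cdots+q^{4c-3}$ of absolutely indecomposable $c$-tuples of $2\times2$ matrices up to conjugation.
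\end{example}

\end{document}
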